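\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Superstable differential fields, constrained cohomology, and Painlev\'e transcendents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}
\maketitle

\begin{abstract}
A superstable differential field has trivial constrained cohomology. We study how far this accounts for the equations solvable in such a field. In order one it accounts for everything: a first order equation is solvable in all superstable differential fields containing its coefficients exactly when it is solvable by algebraic and strongly normal extensions. In order two it does not: every superstable differential field contains infinitely many solutions of the second Painlev\'e equation for each algebraic value of the parameter. We also show that every superstable expansion of an algebraically closed field of characteristic $0$, in a finite language, occurs up to elementary equivalence as the field of constants of a superstable pure differential field.
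\end{abstract}

\section{Introduction and preliminaries}

All differential fields in this paper have characteristic $0$ and one derivation, which is assumed to be nonzero. We write $y'=\partial y$, and $C_K$ is the field of constants of $K$.

Infinite superstable fields are algebraically closed, and it is an old problem to find the right analogue for differential fields. The known positive results come from Galois theory. Pillay and Sokolovi\'c \cite{PS} showed that a superstable differential field $K$ has no proper strongly normal extension, and Pillay \cite{DGTII} extended this to generalized strongly normal extensions. By \cite[Theorem 1.3]{Pillay}, the conclusion amounts to the triviality of $H^1_\partial(K,G)$ for all differential algebraic groups $G$ over $K$. On the other hand, Hrushovski and Itai \cite{HI} showed that $K$ need not be differentially closed.

Two questions remain. Does superstability force any equations to be solvable besides those supplied by Galois theory? And can superstable differential fields be classified? Our first result answers the first question positively. The terminology is explained below.

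\begin{Theorem}\label{painleve}
Let $K$ be a superstable differential field.
\begin{enumerate}
\item[(i)] There is $t\in K$ with $t'=1$. For any such $t$ and any algebraic number $\alpha$, the equation
\[
P_{II}(\alpha):\qquad y''=2y^3+ty+\alpha
\]
has infinitely many solutions in $K$.
\item[(ii)] Let $a_1,\dots,a_m\in K$ be distinct, with $m\geq3$. Let $\theta_{ij}$, for $1\le i\le m$ and $1\le j\le r$, be algebraic numbers whose sum is an integer. Then there is an isomonodromic connection of rank $r$ over $K$, with poles among the $a_i$, whose exponents at $a_i$ are congruent to $\theta_{i1},\dots,\theta_{ir}$ modulo $\Z$.
\end{enumerate}
\end{Theorem}

Most of the solutions in (i) are out of reach of differential Galois theory.

\begin{Corollary}\label{tower}
Let $K$ be obtained from $\Q(t)^{alg}$ by a transfinite tower of algebraic and generalized strongly normal extensions. For $\alpha\in\Qb\setminus\frac12\Z$, the equation $P_{II}(\alpha)$ has no solution in $K$, although it has one in every superstable differential field containing $t$. If $K$ is also Picard-Vessiot closed, then $\Z$ is definable in $K$.
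\end{Corollary}

Order two is the least order in which this can happen. Given $k$, let $k^{sn}$ be obtained from $k$ by taking algebraic and strongly normal extensions inside the differential closure $k^{diff}$ for as long as possible.

\begin{Theorem}\label{orderone}
Let $k$ be a differential field, and let $f,h\in k[Y_0,Y_1]$ with $f\neq0$. The following are equivalent for the system $f(y,y')=0$, $h(y,y')\neq0$.
\begin{enumerate}
\item[(a)] It has a solution in every superstable differential field containing $k$.
\item[(b)] It has a solution in every $\omega$-stable differential field containing $k$.
\item[(c)] It has a solution in $k^{sn}$.
\end{enumerate}
\end{Theorem}

As for the second question, a classification of superstable differential fields would have to include one of superstable fields with arbitrary extra structure.

\begin{Theorem}\label{constants}
Let $M$ be an algebraically closed field of characteristic $0$ with finitely many additional relations. There is a complete theory $T_M$ of differential fields, in the language of differential rings, with the following properties.
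\begin{enumerate}
\item[(i)] If $K\models T_M$, then the field $C_K$ has a $\emptyset$-definable expansion $\mathcal C\equiv M$, and every subset of $C_K^n$ definable in $K$ with parameters is definable in $\mathcal C$.
\item[(ii)] For each infinite cardinal $\kappa$, the theory $T_M$ is $\kappa$-stable if and only if $Th(M)$ is.
\item[(iii)] If $K\models T_M$, then $K$ is algebraically closed and $H^1_\partial(K,G)=\{1\}$ for every differential algebraic group $G$ over $K$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{examples}
There is a superstable differential field which is not $\omega$-stable. There is an $\omega$-stable differential field which defines an infinite field of characteristic $p>0$. Neither has quantifier elimination.
\end{Corollary}

\begin{Remark}
\normalfont
(i) Theorem \ref{painleve} rests on a short argument in which B\"acklund transformations take the place of the Galois group. The special behaviour of the Painlev\'e families along cosets of $\Z$ has been used before to study ranks in differentially closed fields; see \cite{Freitag}.

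(ii) The closest predecessor of Theorems \ref{orderone} and \ref{constants} is \cite{HI}, and the method is theirs: one forbids an equation, and proves that it is a definable condition on another equation to give rise to a forbidden solution. They obtain definability for many first order equations, notably on curves of positive genus. Our Lemma \ref{bound} gives it without hypotheses on the genus or the coefficients, and also for a family of equations with varying constant parameters.

(iii) The proof of that lemma combines the horizontal forms of Ax \cite{Ax} and Rosenlicht \cite{Rosenlicht}, Eremenko's use of movable singularities to bound degrees \cite{Eremenko}, and the principle that ramification occurs along invariant divisors, as in \cite{Nishioka} and \cite{Nagloo}. Our coding equations are variants of one in \cite{Rosenlicht}. Marker \cite{Rigid} has used Rosenlicht's equations to construct rigid differentially closed fields.

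(iv) For pure fields, a coding of graphs which preserves stability is announced in \cite{CFTTWY}, relying on the geometric Lang conjecture. For pure fields there can be no such coding which preserves superstability.
\end{Remark}

We assume the basic model theory of $DCF_0$, as in \cite{Marker}, and basic stability theory, as in \cite{GST}. If $X$ is a $k$-definable set in $DCF_0$ and $K\supseteq k$, then $X(K)$ is computed from a quantifier-free definition of $X$. A strongly minimal set over $k$ has \emph{order one} if its generic point generates a differential field of transcendence degree $1$ over $k$. We often use that a differential field $K$ is linearly disjoint over $C_K$ from the constants of any extension. The remaining inputs are as follows.

\begin{Fact}\label{superstable}
(i) \cite{CS} An infinite field definable in a superstable structure is algebraically closed.

(ii) \cite{PS} A superstable differential field has no proper strongly normal extension. In particular it contains a fundamental system of solutions of each linear differential equation over it.
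\end{Fact}

\begin{Fact}\label{ax}
\cite{Ax} In a differential field with constants $C$, suppose that $x_i'=y_i'/y_i$ for $1\le i\le r$, and that $x_1,\dots,x_r$ are $\Q$-linearly independent modulo $C$. Then $C(x_1,\dots,x_r,y_1,\dots,y_r)$ has transcendence degree at least $r+1$ over $C$.
\end{Fact}

\begin{Fact}\label{one}
Let $k$ be algebraically closed, and let $X$ be a $k$-definable strongly minimal set of order one which is orthogonal to the constants.

(i) (Hrushovski; see \cite{FM} and \cite{Lectures}.) The set $X$ is geometrically trivial, and $acl(B)\cap X$ is finite for every finite $B$ over which $X$ is defined.

(ii) (Fuchs, Poincar\'e; see \cite{Matsuda}.) The differential function field of $X$ over $k$ has a movable singularity, that is, a place over $k$ whose valuation ring is not closed under $\partial$.
\end{Fact}

\begin{Fact}\label{ptwo}
\cite{UW}, \cite{Nagloo} For $\alpha\in\mathbb C\setminus\frac12\Z$, the solution set of $P_{II}(\alpha)$ is strongly minimal and geometrically trivial, and it has no point algebraic over $\mathbb C(t)$.
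\end{Fact}

Lastly we explain Theorem \ref{painleve}(ii). Extend $\partial$ to $K(z)$ by $\partial z=0$. An \emph{isomonodromic connection} with poles among the $a_i$ is a vector bundle $E$ on $\mathbb P^1_K$ with commuting operators $\nabla_z,\nabla_\partial$ on its rational sections, satisfying the Leibniz rule for $d/dz$ and $\partial$ respectively. We require the stalk of $E$ to be preserved
\begin{itemize}
\item at $a_i$, by $(z-a_i)\nabla_z$ and $\nabla_\partial+a_i'\nabla_z$;
\item at all other finite points, by $\nabla_z$ and $\nabla_\partial$;
\item at $\infty$, by $z^2\nabla_z$ and $\nabla_\partial$.
\end{itemize}
The \emph{exponents} at $a_i$ are the eigenvalues of $(z-a_i)\nabla_z$ on the fibre. For trivial $E$, suitably normalized, the commutation of the two operators is the Schlesinger system. The case $r=2$, $m=4$ corresponds to the sixth Painlev\'e equation.

\section{Proofs of main results}

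We begin with the positive results. They come from the fact that a superstable field cannot tell $\Z$ from its algebraic translates.

\begin{Lemma}\label{lattice}
Let $K$ be a superstable differential field.

(i) A definable subgroup of $(K^n,+)$ which contains a finite index subgroup of $\Z^n$ contains $\Qb^n$.

(ii) A definable set $S\subseteq K^n$ which contains $\Z^n$ meets $\theta+\Z^n$ for every $\theta\in\Qb^n$.
\end{Lemma}

\begin{proof}
(i) Intersecting the subgroup $H$ with the coordinate axes, we may assume $n=1$. The set $R=\{c\in K:cH\subseteq H\}$ is a definable subring of $K$. If $0\ne c\in R$ and $cH\neq H$, then the groups $c^jH$ form a uniformly definable, strictly decreasing chain, contrary to stability. So $R$ is a field, and $\Qb\subseteq R$ by Fact \ref{superstable}(i). Since $H$ contains a nonzero integer, it contains $\Qb$.

(ii) Let $\varphi(x,y)$ be the formula $x+y\in S$. Let $P$ be the space of complete $\varphi$-types over $K$ which are finitely satisfiable in $\Z^n$. It is nonempty and compact, and $\Z^n$ acts on it by translation. By stability, $P$ has finite Cantor-Bendixson rank. Its finitely many points of maximal rank are permuted by $\Z^n$, so some $p\in P$ is fixed by a finite index subgroup.

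The set $D=\{c\in K^n:\varphi(x,c)\in p\}$ is definable, again by stability. By (i), its stabilizer contains $\Qb^n$. As $\Z^n\subseteq S$, we have $0\in D$, and therefore $\theta\in D$. Thus $x+\theta\in S$ has a solution in $\Z^n$.
\end{proof}

\vspace{3mm}
\noindent
{\bf Proof of Theorem \ref{painleve}.}

(i) The element $t$ exists by Fact \ref{superstable}(ii), applied to $y''=0$. For $\alpha\in C_K$, let $N(\alpha)\in\{0,1,\dots,\infty\}$ be the number of solutions of $P_{II}(\alpha)$ in $K$. The substitution $y\mapsto-y$ gives $N(-\alpha)=N(\alpha)$.

Put $\beta=\alpha+\frac12$ and $p=y'+y^2+t/2$. Then $P_{II}(\alpha)$ is equivalent to the system
\[
y'=p-y^2-t/2,\qquad p'=2yp+\beta .
\]
If $\beta\neq0$, every solution has $p\ne0$. Direct substitution shows that the classical transformation $(y,p)\mapsto(y+\beta/p,\,p)$ is then a bijection onto the solutions of the system with parameter $-\beta$. Hence $N(-1-\alpha)=N(\alpha)$, an equality which is trivial when $\beta=0$. Together, the two symmetries give
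\begin{equation}\label{periodic}
N(\alpha+1)=N(\alpha)\qquad\text{for all }\alpha\in C_K .
\end{equation}
Superstability was not used in deriving (\ref{periodic}).

By Fact \ref{superstable}(ii), the equation $w''=-tw/2$ has a two-dimensional space of solutions in $K$. Each line in this space gives a different solution $(y,p)=(w'/w,0)$ of the system with $\beta=0$. So $N(-\frac12)=\infty$.

For each $j$, the definable set $S_j=\{\alpha\in C_K:N(\alpha)\geq j\}$ contains $-\frac12$. Its stabilizer under translation contains $\Z$ by (\ref{periodic}), and so contains $\Qb$ by Lemma \ref{lattice}(i). Therefore $\Qb\subseteq S_j$ for all $j$.

\vspace{2mm}
(ii) Let $S$ be the set of $\vartheta\in K^{mr}$ with sum $0$ which occur as the exponents of an isomonodromic connection, with poles among the $a_i$, on a bundle $\bigoplus_j\mathcal O(d_j)$ with all $|d_j|\le r(m-2)$. In the standard frame of such a bundle, the matrices of $\nabla_z$ and $\nabla_\partial$ have entries of bounded degree in $z$. So $S$ is definable. We use connections with finite monodromy to show that $S$ contains a translate of
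\[
\Gamma=\Big\{\nu\in\Z^{mr}:\sum\nu_{ij}=0\Big\}.
\]

The symmetric group $G$ on $r+1$ letters is generated by two elements and acts absolutely irreducibly on $V=\Q^r$. As $K$ is algebraically closed, there is a connected $G$-cover $W\to\mathbb P^1_K$ unramified outside $a_1,a_2,a_3$. Both derivations extend uniquely to $K(W)$. They induce commuting operators $\nabla_z,\nabla_\partial$ on the $r$-dimensional $K(z)$-space
\[
\mathcal N=(K(W)\otimes_\Q V)^G .
\]
This space is irreducible under $\nabla_z$, because its differential Galois group is $G$ acting on $K\otimes V$.

Put $s=z-a_i$. The completion of $\mathcal N$ at $a_i$ has a basis of elements $s^{\rho_{ij}}e_{ij}$, where $\rho_{ij}\in\Q$ and the $e_{ij}\in\Qb\otimes V$ are eigenvectors of the inertia group. For any integer $\nu_{ij}$, the element $s^{\rho_{ij}+\nu_{ij}}e_{ij}$ is killed by $\nabla_\partial+a_i'\nabla_z$, and it is an eigenvector of $s\nabla_z$ with eigenvalue $\rho_{ij}+\nu_{ij}$.

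Take the lattices spanned by these elements at the $a_i$, and the regular sections elsewhere. For each $\nu\in\Z^{mr}$ this defines an isomonodromic connection $E_\nu$ with exponents $\rho+\nu$. By the residue formula its degree is $-\sum(\rho_{ij}+\nu_{ij})$. In particular $\sum\rho_{ij}$ is an integer, which we may take to be $0$.

Let $\nu\in\Gamma$ and write $E_\nu=\bigoplus\mathcal O(d_j)$ with $d_1\ge\dots\ge d_r$. The sheaf of $1$-forms with simple poles at the $a_i$ is $\mathcal O(m-2)$. If $d_j-d_{j+1}>m-2$, the linear map induced by the connection from the first $j$ summands to the quotient twisted by $\mathcal O(m-2)$ must vanish. This contradicts irreducibility. Since $\sum d_j=0$, all $|d_j|\le r(m-2)$. Hence $\rho+\Gamma\subseteq S$.

Changing one $\theta_{ij}$ by an integer, we may assume $\sum\theta_{ij}=0$. Lemma \ref{lattice}(ii), applied to $S-\rho$ inside $K\otimes\Gamma$, shows that $S$ meets $\theta+\Gamma$. \qed

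\vspace{5mm}
\noindent
{\bf Proof of Corollary \ref{tower}.}

We may replace each field in the tower by its algebraic closure. Suppose a solution $y$ of $P_{II}(\alpha)$ appears, with $\alpha\notin\frac12\Z$. By Fact \ref{ptwo} it is not present at the start. So $y\in k\langle b\rangle^{alg}\setminus k$ for some step $k\subseteq k\langle b\rangle^{alg}$ of the tower, where $b$ is a generic point of a torsor for a connected definable group over $k$ (see the proof of \cite[Theorem 1.3]{Pillay}).

Thus a trivial minimal type is nonorthogonal to the generic type of a group, which is impossible. Indeed, after adding parameters, a realization of the type would be algebraic over a product $g_1g_2$ of independent generics. By triviality it would be algebraic over $g_1$ or over $g_2$, and each of these is independent from $g_1g_2$. Together with Theorem \ref{painleve}, this proves the first assertion.

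We have $C_K=\Qb$. If $K$ is Picard-Vessiot closed, then $N(-\frac12)>0$ as above, and $N(0)>0$ because of the solution $y=0$. By (\ref{periodic}), the definable set $\{\alpha\in C_K:N(\alpha)>0\}$ equals $\frac12\Z$. \qed

\vspace{5mm}
Theorems \ref{orderone} and \ref{constants} share their preparation. We fix a differential field $k$, a $k$-definable set $Z$, and a function $w$ on $Z$, of one of two kinds.

\vspace{2mm}
\noindent
{\bf Case (A).} Here $k=\Q(t)$ with $t'=1$, and $\ell\geq1$ is fixed. For a tuple of constants $a=(a_0,\dots,a_{j-1})$ with $1\le j\le\ell$, consider the equation
\[
E_a:\qquad y\neq0,\quad y'+\frac{y'}{y}=g_a,\qquad\text{where } g_a=t^j+a_{j-1}t^{j-1}+\dots+a_0 .
\]
Let $Z$ be the union of the solution sets of all the $E_a$, and let $w(y)=1+y$. We write $G_a$ for the polynomial in $t$ with derivative $g_a$ and constant term $0$.

\vspace{2mm}
\noindent
{\bf Case (B).} Here $k$ is algebraically closed, and $Z$ is strongly minimal of order one and orthogonal to the constants, with $Z(k)=\emptyset$. We also assume that $Z$ is defined over some $k_0\subseteq k$ such that, for every $r$, any $r$ distinct points of $Z$ generate a field of transcendence degree $r$ over $k_0$.

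Let $F$ be the differential function field of $Z$ over $k$. Points of $Z(L)$ correspond to differential $k$-embeddings $F\to L$, and we write $u(z)$ for the image of $u\in F$ under the embedding given by $z$. By Fact \ref{one}(ii), $F$ has a movable singularity $P$. A uniformizer $s$ at $P$ has $\operatorname{ord}_P(s')\le-1$, since otherwise $\partial$ would preserve the local ring at $P$, which is a localization of an \'etale $k[s]$-algebra. By Riemann-Roch, choose $w\in F\setminus k$ whose only zero is $P$.

\vspace{2mm}
Given $K\subseteq L$, we call the points of $Z(L)\setminus Z(K)$ \emph{new}.

\begin{Lemma}\label{independent}
Let $K\subseteq L$ be algebraically closed differential fields containing $k$.

(i) In Case (A), distinct points of $Z(L)$ are algebraically independent over $C_L(t)$.

(ii) Any $r$ distinct new points generate a field of transcendence degree $r$ over $K$. In Case (A) the same holds over $KC_L$.
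\end{Lemma}

\begin{proof}
(i) Write $C=C_L$. A solution $y$ of $E_a$ is nonconstant, and $x=G_a-y$ satisfies $x'=y'/y$. From a finite set of points of $Z(L)$, choose $y_1,\dots,y_r$ so that the corresponding $x_i$ form a maximal family which is $\Q$-linearly independent modulo $C$. By Fact \ref{ax}, the elements $t,y_1,\dots,y_r$ are algebraically independent over $C$.

For any point $y$ of the set we have $x\equiv\sum q_ix_i$ modulo $C$, with $q_i\in\Q$. It follows that
\[
y=\sum q_iy_i+H(t)\qquad\text{and}\qquad y^e=c\prod y_i^{eq_i}
\]
for some $H\in C[t]$, $c\in C^*$ and integer $e>0$. By unique factorization, $y$ is a constant times a monomial in the $y_i$, with exponents $q_i$. The first equation shows that this monomial has degree one, and then that $y=y_i$ for some $i$.

(ii) Suppose $r$ new points violate the conclusion. The dependence involves only finitely many elements of $K$, say $e$ of them. Form the compositum $L^*$ of $N$ copies of $L$ which are linearly disjoint over $K$. It contains $rN$ distinct copies of the given points. Over $C_{L^*}(t)$ in Case (A), and over $k_0$ in Case (B), they have transcendence degree at most $e+(r-1)N$. For $N>e$ this contradicts (i), or the assumption in Case (B).
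\end{proof}

The main point is that new points have bounded degree.

\begin{Lemma}\label{bound}
For all $n,d\geq1$ there is $N$ with the following property. Let $U\supseteq k$ be an algebraically closed differential field. Let $f\in U\{X\}$ be irreducible of order $n$ and total degree at most $d$, with generic zero $x$, and put $L=U\langle x\rangle^{alg}$. If $z\in Z(L)\setminus Z(U)$, then
\[
Q(x,x',\dots,x^{(n-1)},w(z))=0
\]
for some irreducible polynomial $Q\in U[X_0,\dots,X_{n-1},Y]$ of total degree at most $N$.
\end{Lemma}

\begin{proof}
Put $x_i=x^{(i)}$ for $i<n$, $\xi=x^{(n)}$, and $R=U(x_0,\dots,x_{n-1})$, so that $L=R^{alg}$. By Lemma \ref{independent} there are at most $n$ new points, and $\mathrm{Gal}(L/U\langle x\rangle)$ permutes them. So $w(z)$ has degree at most $nd$ over $R$. It remains to bound its height.

\vspace{2mm}
\noindent
{\bf Step 1: heights.} View $R$ as the function field of $\mathbb P^n_U$. Let $v$ range over the valuations of $L$ extending $\operatorname{ord}_D$, for $D$ a prime divisor of $\mathbb P^n_U$. Suppose $\psi(v)$ depends only on the restriction of $v$ to a finite extension $R_1$ of $R$, and vanishes over all but finitely many $D$. Put
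\[
\int\psi=\sum_D\deg D\sum_{v|_{R_1}\text{ over }D}\frac{e_vf_v}{[R_1:R]}\,\psi(v),
\]
where $e_v$ and $f_v$ are the ramification index and residue degree. Write $v^\pm(u)=\max(0,\pm v(u))$. By the product formula, the height of $u\in L^*$ is
\[
\hgt(u)=\int v^+(u)=\int v^-(u).
\]
If $Q$ is the irreducible polynomial of $u$, then Gauss's lemma shows that its total degree in the $X_i$ is $\deg_YQ\cdot\hgt(u)$. In particular $\hgt(\xi)\le d$, and a bound on $\hgt(w(z))$ will prove the lemma.

\vspace{2mm}
\noindent
{\bf Step 2: three kinds of valuations.} Let $I_v\le\mathrm{Gal}(L/R)$ be the inertia group of $v$, and let $O_v$ be the valuation ring of its fixed field. This ring is a strict henselization of the local ring of $D$. Let $\pi$ be a uniformizer. Since the residue characteristic is $0$, every element of $L$ is a finite sum of terms $c\pi^q$ with $c\in O_v^*$ and distinct $q\in\Q$.

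If a derivation $\delta$ of $L$ preserves $O_v$, then
\begin{equation}\label{term}
\delta(c\pi^q)=\delta(c)\pi^q+qc\,\delta(\pi)\pi^{q-1}
\end{equation}
shows that $v(\delta u)\geq v(u)-1$ for all $u$. Now write
\[
\partial=\partial_0+\sum_{i<n}x_i'\,\frac{\partial}{\partial x_i},
\]
where $\partial_0$ extends the derivation of $U$ and kills the $x_i$. The derivations $\partial_0$ and $\partial/\partial x_i$ preserve all local rings of $\mathbb P^n_U$, hence every $O_v$.

Consider $f$ as a polynomial in its highest derivative. The product of its leading coefficient and its resultant with the separant is a nonzero polynomial in $X_0,\dots,X_{n-1}$ of degree at most $d^2$. Call $v$ \emph{bad} if $D$ is a component of its zero set or is the hyperplane at infinity. If $v$ is not bad, then $\xi\in O_v$, so $\partial$ preserves $O_v$. In that case call $v$ \emph{tangent} if $v(\pi')>0$, and \emph{transverse} if $v(\pi')=0$.

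Put $\lambda(v)=1+\max_{i<n}v^-(x_i')$ for bad $v$, and $\lambda(v)=0$ otherwise. Then
\[
\int\lambda\le(d^2+1)+1+\hgt(\xi)\le\Lambda:=d^2+d+2 .
\]
From (\ref{term}) and the expression for $\partial$ we get, for $u\in L^*$,
\begin{align}
v(u')&\geq v(u)-\lambda(v)&&\text{if $v$ is bad or tangent},\label{nontrans}\\
v(u')&=v(u)-1&&\text{if $v$ is transverse and $v(u)\neq0$}.\label{trans}
\end{align}

\vspace{2mm}
\noindent
{\bf Step 3: new points are unramified at transverse $v$.} Fix a transverse $v$. The group $I_v$ fixes $U\langle x\rangle$, so it acts by differential automorphisms.

The space $\Omega=\Omega_{L/U}$ has the connection $\nabla(a\,db)=a'\,db+a\,d(b')$. In the basis $dx_0,\dots,dx_{n-1}$ it reads $\nabla\eta=\eta'+A\eta$, and the entries $\partial x_i'/\partial x_j$ of $A$ lie in $O_v$. The induced connections on exterior powers have the same form. Define the valuation of a vector to be the least valuation of its coordinates. A horizontal vector $\eta$ satisfies $v(\eta')\ge v(\eta)$. So (\ref{trans}) gives
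\begin{equation}\label{primitive}
v(\eta)=0\quad\text{for every nonzero horizontal }\eta\in\textstyle\bigwedge^j\Omega .
\end{equation}

We claim that $I_v$ fixes each $\nabla$-stable line in $\Omega$. Choose a generator $\eta$ with $v(\eta)=0$ and with some coordinate $\eta_j$ equal to $1$. Stability of the line means that $\eta'=(A\eta)_j\,\eta-A\eta$. For $\tau\in I_v$, the vector $\tau\eta$ satisfies the same equation. So $\epsilon=\tau\eta-\eta$ has $v(\epsilon')\geq v(\epsilon)$. Also $v(\epsilon)>0$, because $\tau$ acts trivially on the residue field. By (\ref{trans}), $\epsilon=0$, as claimed.

To each new point we now attach a form spanning a stable line. In Case (A), if $y$ solves $E_a$, take
\[
\eta_y=(1+1/y)\,dy-dG_a .
\]
Then $\nabla\eta_y=d(y'+y'/y-g_a)=0$, and $dG_a$ lies in the $L$-span of $dC_L$. In Case (B), take $\eta_z=d(w(z))$. Its line is stable because $w(z)'$ is algebraic over $k(w(z))$.

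In both cases, Lemma \ref{independent}(ii) shows that distinct new points give linearly independent forms. As $\tau\eta_z=\eta_{\tau z}$, the claim implies that $I_v$ fixes every new point.

\vspace{2mm}
\noindent
{\bf Step 4: the bound in Case (A).} Let $y$ be a new solution of $E_a$, and put $u=1+y$ and $g=g_a=uy'/y$. We show that for every $v$,
\begin{equation}\label{two}
v^-(g)\le v^-(u)+\lambda(v)\qquad\text{and}\qquad 2v^+(u)\le v^+(g)+\lambda(v).
\end{equation}

Suppose $v$ is bad or tangent. By (\ref{nontrans}), $v(g)\geq v(u)-\lambda(v)$. If $v(u)>0$, then $v(y)=0$, and so $v(g)=v(uu')\geq2v(u)-\lambda(v)$. This gives (\ref{two}).

Suppose $v$ is transverse. By (\ref{trans}), nonzero constants have valuation $0$, so $v(g)\geq0$. It suffices to rule out $v(u)>0$. Let $c_1,\dots,c_j$ be a transcendence basis of $C_L$ over $C_U$, and put $\omega=dc_1\wedge\dots\wedge dc_j$, with $\omega=1$ if $j=0$. Both $\omega$ and
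\[
\omega\wedge\eta_y=(u/y)\,\omega\wedge du
\]
are horizontal, and they are nonzero by Lemma \ref{independent}(ii). By (\ref{primitive}), both have valuation $0$. But if $v(u)>0$, then $v(y)=0$, and $u\in O_v$ by Step 3. Hence $v(du)\geq0$, and the right side has positive valuation. This contradiction proves (\ref{two}).

Integrating (\ref{two}) gives
\[
2\hgt(u)\le\hgt(g)+\Lambda\le\hgt(u)+2\Lambda ,
\]
so $\hgt(u)\le2\Lambda$.

\vspace{2mm}
\noindent
{\bf Step 5: the bound in Case (B).} Suppose $v(w(z))>0$. Then $v$ induces on $F$ the valuation $\varepsilon\cdot\operatorname{ord}_P$ for some $\varepsilon>0$. Thus $v(s(z))=\varepsilon$ and $v(s(z)')\le-\varepsilon$. If $v$ were transverse, Step 3 would give $s(z)\in O_v$ and hence $s(z)'\in O_v$, which is false. So (\ref{nontrans}) applies and yields $2\varepsilon\le\lambda(v)$. Integrating, we obtain $\hgt(w(z))\le\operatorname{ord}_P(w)\Lambda/2$.
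\end{proof}

Let $K\supseteq k$ be algebraically closed. Call $f\in K\{X\}$ \emph{safe} if it is irreducible of positive order and, for a generic zero $x$, the field $K\langle x\rangle^{alg}$ has no new points.

\begin{Lemma}\label{definable}
For given order $n$ and degree bound $d$, there is a quantifier-free formula over $k$ in the coefficients of $f$ which expresses safety in every algebraically closed $K\supseteq k$. In particular, safety does not change when $K$ is extended.
\end{Lemma}

\begin{proof}
Let $U\supseteq K$ be a sufficiently saturated and homogeneous differentially closed field, and let $x$ be a generic zero of the irreducible polynomial $f$ over $U$. We first compare safety over $K$ and over $U$. As $K\langle x\rangle^{alg}\cap U=K$, a new point over $K$ is new over $U$.

Conversely, let $z_1,\dots,z_r$ be all the new points over $U$. The coefficients of $\prod(Y-w(z_i))$ lie in $U\langle x\rangle$. They are fixed by $\mathrm{Aut}_\partial(U/K)$, acting with $x$ fixed, so they lie in $K\langle x\rangle$. Hence each $z_i$ is a new point of $K\langle x\rangle^{alg}$.

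We may therefore work over $U$. By Lemma \ref{bound}, $f$ is not safe if and only if there is an irreducible $Q\notin U[Y]$ of degree at most $N$ such that the generic type of $f$ contains the formula
\[
\exists z\,\big(z\in Z\ \wedge\ Q(x,\dots,x^{(n-1)},w(z))=0\big).
\]
The conditions on $Q$ guarantee that $w(z)\notin U$.

Membership of a formula in the generic type of $f$ is a definable condition on its parameters and the coefficients of $f$. Indeed, by quantifier elimination it suffices to treat an equation $p(x)=0$. This holds generically if and only if $f$ divides the partial remainder of $p$ on reduction by the derivatives of $f$. Irreducibility in bounded degree is also definable. So safety is definable over $k$ in $DCF_0$, and we eliminate quantifiers.
\end{proof}

By Lemma \ref{definable}, the following restriction of Blum's axioms is a first order scheme on algebraically closed differential fields containing $k$.
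\begin{quote}
$(*)$ If $f$ is safe and $h\ne0$ has smaller order, then there is $x$ with $f(x)=0$ and $h(x)\neq0$.
\end{quote}

\begin{Lemma}\label{embed}
Let $A\subseteq L$ and $K$ be algebraically closed differential fields containing $k$, with $Z(L)=Z(A)$. If $K$ satisfies $(*)$ and is $|L|^+$-saturated, then every $k$-embedding of $A$ in $K$ extends to $L$.
\end{Lemma}

\begin{proof}
By induction it is enough to extend the embedding to $A\langle b\rangle^{alg}$, for $b\in L\setminus A$. If $b$ is differentially algebraic over $A$, its minimal differential polynomial is safe. Then $(*)$ and saturation provide an image for $b$. If $b$ is differentially transcendental, saturation alone does so, because no nonzero differential polynomial vanishes identically on a field with nonzero derivation.
\end{proof}

Lemmas \ref{definable} and \ref{embed} apply equally to finitely many sets $Z$ as in Case (B), with ``safe'' meaning safe for each of them.

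\vspace{5mm}
\noindent
{\bf Proof of Theorem \ref{orderone}.}

Clearly (a) implies (b). To see that (c) implies (a), let $K\supseteq k$ be superstable, and embed $k^{diff}$ in $K^{diff}$ over $k$. If $k_1\subseteq K$, and $k_2\subseteq K^{diff}$ is algebraic or strongly normal over $k_1$, then $Kk_2$ is algebraic or strongly normal over $K$. So $k_2\subseteq K$ by Fact \ref{superstable}. By induction, $k^{sn}\subseteq K$.

Now assume that (c) fails. Write $\hat k=k^{diff}$, and then replace $k$ by $k^{sn}$. Thus $k$ is algebraically closed, has the same constants as $\hat k$, and has no proper strongly normal extension inside $\hat k$. Let $X$ be the set defined by the system, so that $X(k)=\emptyset$. If $X$ is empty, then $\hat k$ shows that (b) fails. Otherwise $X$ is a finite union of $k$-definable strongly minimal sets $X_i$ of order one. Each $X_i$ isolates a complete type over $k$, since it has no algebraic points.

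We claim that $X_i$ is orthogonal to the constants. If not, a point of $X_i$ has in its definable closure over $k$ a nonalgebraic tuple whose type is internal to the constants \cite[Chapter 7, Section 4]{GST}. This type is isolated; let $W$ be its set of realizations. There is a finite tuple $b$ from $W$ such that every point of $W$ is definable over $k$, $b$ and the constants. By compactness this is witnessed by a formula satisfied by $b$, so we can take $b$ in $\hat k$. Then $k\langle b\rangle$ is a proper strongly normal extension of $k$, a contradiction.

Choose a finite $B\subseteq k$ over which the $X_i$ are defined. By Fact \ref{one}(i), interalgebraicity over $B$ is a definable equivalence relation on $X_i$ with finite classes, and distinct classes are independent over $B$. By elimination of imaginaries, the quotient is a definable set $Z_i$, and it is as in Case (B).

Let $T$ be the theory, with constants for $k$, of algebraically closed differential fields containing $k$ which satisfy $(*)$ and have no point in any $Z_i$. It has a model: start from $k$, and repeatedly adjoin generic zeros of safe polynomials and take algebraic closures. By Lemma \ref{definable}, a polynomial which is safe over the union is safe at every stage containing its coefficients.

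Let $K_1,K_2\models T$, with $K_2$ sufficiently saturated. An embedding into $K_2$ of a substructure of $K_1$ extends to the algebraic closure of its fraction field, and then to $K_1$ by Lemma \ref{embed}. So $T$ has quantifier elimination. An infinite binary tree of consistent formulas for $T$ would therefore give one for $DCF_0$. It follows that $T$ is totally transcendental, and its models are $\omega$-stable as differential fields. They contain no point of $X$, so (b) fails. \qed

\vspace{5mm}
\noindent
{\bf Proof of Theorem \ref{constants}.}

By adding dummy variables and definable relations, we may assume that the additional relations of $M$ are $R_1,\dots,R_\ell$, where $R_j$ has arity $j$ and $R_1=\{0\}$. We use Case (A), and for the moment we keep a constant symbol for $t$. Put
\[
R_j^K=\{a\in C_K^j:E_a\text{ has a solution in }K\}.
\]
The axioms of $T_M$ are as follows.
\begin{enumerate}
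\item $K$ is an algebraically closed differential field, $t'=1$, and $(*)$ holds.
\item $\mathcal C=(C_K,R_1^K,\dots,R_\ell^K)$ is a model of $Th(M)$.
\item If $E_a$ has a solution, then it has infinitely many.
\end{enumerate}
As $R_1=\{0\}$, the element $t$ is the only $s$ with $s'=1$ for which $y'+y'/y=s$ is solvable. So $t$ is $\emptyset$-definable, and the symbol for it can be dropped.

\vspace{2mm}
\noindent
{\bf Consistency.} Consider pairs $(K,\mathcal C)$ in which $K\ni t$ is algebraically closed, $\mathcal C\equiv M$ expands $C_K$, and $R_j^K\subseteq R_j^{\mathcal C}$ for all $j$. Extensions of pairs are required to be elementary on $\mathcal C$. Pairs are closed under unions of chains, and $(M(t)^{alg},M)$ is a pair by Lemma \ref{independent}(i). We use two operations.

First, given $a\in R_j^{\mathcal C}$, let $L=K(y)^{alg}$, where $y$ is transcendental and $y'=g_ay/(1+y)$. By Lemma \ref{independent}(ii), $C_L=C_K$ and $y$ is the only new point. So $(L,\mathcal C)$ is a pair.

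Second, given a safe $f$ with generic zero $x$, let $L=K\langle x\rangle^{alg}$. Embed the field $C_L$ over $C_K$ in an elementary extension $\mathcal C_1$ of $\mathcal C$. Let $L_1$ be the algebraic closure of the fraction field of $L\otimes_{C_L}\mathcal C_1$, with $\partial=0$ on $\mathcal C_1$. Its field of constants is $\mathcal C_1$, and $Z(L_1)=Z(L)=Z(K)$ by Lemma \ref{independent}(ii) and safety. So $(L_1,\mathcal C_1)$ is a pair.

Iterating both operations produces a model of $T_M$.

\vspace{2mm}
\noindent
{\bf Relative quantifier elimination.} Add a predicate for each $\emptyset$-definable relation of $\mathcal C$. We show that $T_M$ eliminates quantifiers in this language. Let $K_1,K_2\models T_M$, with $K_2$ being $|K_1|^+$-saturated. Let $A\subseteq K_1$ be a differential subfield containing $t$, and let $\sigma:A\to K_2$ be an embedding preserving $t$ whose restriction to $C_A$ is elementary for $Th(M)$. (We include field inversion in the language.) We extend $\sigma$ to $K_1$ in three stages.

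First extend $\sigma|_{C_A}$ to an elementary embedding of $C_{K_1}$ in $C_{K_2}$. By linear disjointness on both sides, this combines with $\sigma$ to give an embedding of $AC_{K_1}$, and then of its algebraic closure. So we may assume that $A$ is algebraically closed and contains $C_{K_1}$.

Next suppose that $y\in K_1\setminus A$ solves $E_a$. Then $A\langle y\rangle=A(y)$ is purely transcendental over $A$. The equation $E_{\sigma a}$ has infinitely many solutions in $K_2$, so it has one outside $\sigma A$. Send $y$ to such a solution and pass to the algebraic closure. Repeating this, we reach $Z(K_1)\subseteq A$.

Lemma \ref{embed} now extends $\sigma$ to $K_1$. This proves quantifier elimination. Taking $A=\Q(t)$ shows that $T_M$ is complete.

\vspace{2mm}
\noindent
{\bf Proof of (i) and (ii).} Let $K\models T_M$, and let $c$ be a tuple of constants in an elementary extension. The field $K(c)$ is the fraction field of $K\otimes_{C_K}C_K(c)$, and its constants are $C_K(c)$. So the type of $c$ over $C_K$ in the sense of $Th(M)$ determines $tp(c/K)$. Compactness gives (i).

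Now let $b$ be any element of an elementary extension. The constants of $K\langle b\rangle$ are generated over $C_K$ by a finite tuple $c$. Indeed, if $b$ is differentially transcendental there are no new constants. Otherwise $K\langle b\rangle$ is a finitely generated field extension of $K$, and linear disjointness applies.

By relative quantifier elimination, $tp(b/K)$ is determined by the type of $b$ over $K$ in $DCF_0$, together with the type of $c$ over $C_K$ in $Th(M)$. Here $c$ is given by differential rational functions of $b$, chosen once for each $DCF_0$-type. Counting types shows that $T_M$ is $\kappa$-stable when $Th(M)$ is. The converse holds because $\mathcal C$ is definable in $K$.

\vspace{2mm}
\noindent
{\bf Proof of (iii).} Let $X$ be a torsor for $G$ over $K\models T_M$. As $K$ is algebraically closed, we can pass to an orbit of the connected component and assume $G$ connected. Let $U\supseteq K$ be differentially closed, and let $b$ be generic in $X$ over $U$.

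The elements of $U\langle b\rangle$ which are differentially algebraic over $U$ form a finitely generated differential field extension of $U$, as does any intermediate differential field \cite[Chapter II, Section 11]{Kolchin}. This extension has finite transcendence degree, and all new points in $U\langle b\rangle^{alg}$ are algebraic over it. By Lemma \ref{independent}(ii) there are finitely many of them, say $y_1,\dots,y_r$.

For $g\in G(U)$, the map $b\mapsto gb$ defines a differential automorphism of $U\langle b\rangle$ over $U$, which must fix the coefficients of $\prod(Y-y_i)$. Invariant functions on a torsor are constant, so these coefficients lie in $U$. Hence $r=0$.

It follows that $Z(K\langle b\rangle^{alg})=Z(K)$. By Lemma \ref{embed}, $K\langle b\rangle$ embeds over $K$ in an elementary extension of $K$. Therefore $X(K)\neq\emptyset$. \qed

\vspace{5mm}
\noindent
{\bf Proof of Corollary \ref{examples}.}

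The structure $(\mathbb C,+,\cdot,2^{\Z})$ is superstable (Zilber; see \cite{DG}). It is not $\omega$-stable, because the definable groups $2^{n!\Z}$ form an infinite descending chain. Hrushovski \cite{Fusion} constructed a strongly minimal structure consisting of two algebraically closed fields, of characteristics $0$ and $p$, on the same set. Apply Theorem \ref{constants} to these two structures. Neither resulting theory has quantifier elimination, since that would make the constants a pure field. \qed

\section{Additional questions and remarks}

We have not determined, in orders above one, exactly which equations are solvable in all superstable differential fields. Theorem \ref{painleve} shows that the answer must involve more than groups and torsors. There are two test cases. Is there a superstable differential field in which $P_{II}(\alpha)$ has no solution for some transcendental constant $\alpha$? Is there one in which the first Painlev\'e equation, which has no parameter to translate, has no solution? Lemma \ref{bound} fails for the family $P_{II}$ as a whole, since B\"acklund transforms have unbounded degree. One would need a bound modulo these transformations.

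Some of Theorem \ref{painleve} survives under stability alone. The ring $R$ in Lemma \ref{lattice} is then still a field, so it contains $\Q$. Starting from the solution $y=0$ of $P_{II}(0)$, the same proof shows that a stable differential field containing $t$ has a solution of $P_{II}(\alpha)$ for every rational $\alpha$.

The proof of Theorem \ref{painleve}(ii) needs only a definable family and a lattice of parameters at which solutions are known to exist. We expect it to extend to connections with irregular singularities, where finite monodromy would have to be replaced by another source of solutions.

Finally, the finiteness of the language in Theorem \ref{constants} is used to make $Z$ definable. A version for countable languages would follow from a sequence of mutually independent coding equations of the same kind, only finitely many of which can acquire new solutions from equations of a given order and degree.

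\end{document}
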